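\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bg}{\mathbf g}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
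\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Duality for positive energy representations]{Duality for positive energy representations of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize intrinsically the tensor categories of unitary positive energy representations of Lie superalgebras of finite or infinite dimension. These categories have in general no conjugates and contain infinite dimensional objects, so that the theorems of Doplicher--Roberts and Deligne do not apply. Let $\cC$ be a semisimple symmetric $C^*$-tensor category whose objects carry a lowest energy $h$ which is additive under tensor products. We show that $\cC$ has a realization on Hilbert superspaces, with a Hamiltonian $H$ of lowest energy $h$ and with $e^{-H}$ of trace class, if and only if the lengths of tensor powers, weighted by $e^{-h}$, grow at most exponentially. The realization is unique. It identifies $\cC$ with a full category of representations of a graded Lie superalgebra and a compact group if and only if $\cC$ satisfies a descent condition, and the Lie superalgebra is then determined up to completion. For $h=0$ we obtain a duality theorem for compact Lie supergroups. We also show that the trace class positive energy representations of any connected topological group form a full category of representations of a graded Lie algebra.
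\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation category of a compact group can be recognized without any reference to Hilbert spaces. By the theorem of Doplicher and Roberts \cite{DR}, a symmetric $C^*$-tensor category with conjugates, simple unit and Bose statistics is the dual of a unique compact group. Deligne's theorem \cite{De} is the algebraic counterpart: a rigid abelian symmetric tensor category over $\C$ consists of the representations of an affine supergroup, provided that the lengths of tensor powers grow at most exponentially. Both results depend on the existence of dual objects.

Unitary representations of Lie supergroups, in the sense of \cite{CCTV}, lie outside this theory. If $\chi$ is such a representation and $x$ is odd, then $-i\chi([x,x])\geq0$. Passing to the dual reverses this inequality, so that $\chi$ can have a unitary dual only if all odd elements act trivially. The same inequality drives the classification results for simple Lie superalgebras \cite{Jak,GPRZ}, for compact ones \cite{AN}, and for current superalgebras, which were treated by Neeb and Yousofzadeh \cite{NY}. It forces the irreducible unitary representations of large classes of Lie supergroups to be lowest weight modules \cite{NS}. These are usually infinite dimensional, and their tensor products are infinite direct sums. The positive energy representations of Virasoro, Kac--Moody and superconformal algebras behave in the same way.

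Those results describe the representations of a given Lie superalgebra. Here we solve the inverse problem: we determine which tensor categories occur, and we recover the Lie superalgebra from the category.

The datum which replaces conjugation is the lowest energy. Let $\cC$ be a semisimple symmetric $C^*$-tensor category, in which infinite decompositions into simple objects are allowed. An \emph{energy function} assigns a real number $h(Z)$ to each simple object, in such a way that the least energy occurring in $Y\ot Z$ is $h(Y)+h(Z)$. If $[X:Z]$ denotes the multiplicity of $Z$ in $X$, we put
\[ \ell_h(X):=\sum_Z[X:Z]\,e^{-h(Z)}. \]
We consider two conditions (see Definition~\ref{def:energy} for the precise form).
\begin{itemize}
\item[(G)] \emph{Moderate growth}: $\ell_h(X^{\ot n})$ grows at most exponentially in $n$.
\item[(D)] \emph{Descent}: if an endomorphism $t$ of $X\ot Z$ is such that $t\ot1_Z$ commutes with the exchange of the two factors $Z$ up to a given energy, then $t$ is of the form $a\ot 1_Z$ up to the corresponding energy.
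\end{itemize}

The first main result is Theorem~\ref{thm:fiber}. Condition (G) holds if and only if $\cC$ can be realized on Hilbert superspaces with a Hamiltonian $H$ whose lowest eigenvalues are given by $h$ and for which $e^{-H}$ is of trace class. The realization is unique, and its partition functions are
\[ \Tr e^{-\beta H_X}=\lim_{n\to\infty}\ell_{\beta h}(X^{\ot n})^{1/n}\quad\mbox{ for }\quad\beta\geq1. \]
Thus the existence of the Hilbert spaces and the entire spectrum of $H$ can be read off from the fusion rules and $h$.

The second main result, Theorem~\ref{thm:duality}, is the duality theorem. Conditions (G) and (D) together hold if and only if $\cC$ is a full category of trace class positive energy representations of a pair $(K,\g)$. Here $\g$ is an $\R$-graded Lie superalgebra and $K$ is a compact group which accounts for the even symmetries of energy zero. By Theorem~\ref{thm:unique}, the pair is determined by $(\cC,h)$ up to completion. In particular, the finite dimensional homogeneous components of non-zero degree of a faithfully represented Lie superalgebra are recovered exactly.

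We draw two consequences. For $h=0$ we obtain a Doplicher--Roberts theorem without conjugates (Theorem~\ref{thm:compact}). The dual objects are now the compact Lie supergroups with finite dimensional unitary representations, the class studied in \cite{AN} and \cite{NY}. Theorem~\ref{thm:groups} concerns an arbitrary connected topological group with a one-parameter subgroup. Although no smoothness is assumed, its trace class positive energy representations have the same intertwiners as those of a graded Lie algebra.

Let us indicate what is taken from earlier work. The theorem of Doplicher and Roberts is used in the proof and is not reproved. Our categories are semisimple, so that Deligne's theorem is not a special case of ours. Duality theorems for non-compact groups in the style of Tatsuuma \cite{Ta} start from a given realization on Hilbert spaces. The closest result for infinite dimensional Lie algebras is Mokler's reconstruction of a Kac--Moody algebra from its integrable highest weight modules and the forgetful functor \cite{Mo}. Like that work, we use an algebra of matrix coefficients in the style of Kac and Peterson \cite{KP}. Condition (D) is a filtered version of O'Sullivan's notion of a fractionally closed category, which he introduced in his study of rigid categories \cite{OS}. The category $\cP$ of Section~\ref{sec:dim} is an analog of the Poisson boundary which Neshveyev and Yamashita attach to a rigid category \cite{NeYa}. Limits of transpositions come from the proofs of Thoma's theorem by Okounkov \cite{Ok}, who uses Olshanski's semigroups, and by Gohm and K\"ostler \cite{GK}. The integrality argument which accompanies them goes back to \cite{DHR}. For finite dimensional representations and $h=0$, the growth formula above is due to Coulembier, Ostrik and Tubbenhauer \cite{COT}.

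Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:dim} we realize categories which carry a dimension function. For this we adjoin an infinite thermal reservoir, which splits every object into finite dimensional pieces. In Section~\ref{sec:energy} we construct dimension functions from $h$ by a fixed point argument and let the temperature tend to zero. Section~\ref{sec:lie} produces the Lie superalgebra from the Gau\ss{} decomposition of a universal matrix, and Section~\ref{sec:appl} contains the two applications. The facts on traced and rigid categories that we need are collected in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

The category of Hilbert superspaces has the bounded even operators as morphisms and the symmetry $\xi\ot\eta\mapsto(-1)^{|\xi||\eta|}\eta\ot\xi$. The parity operator is denoted by $P$. A \emph{tensor functor} is a linear, $*$-preserving, symmetric monoidal functor whose structure maps are unitary. We suppress these maps.

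\begin{deft}
A \emph{tensor category} is an essentially small monoidal $C^*$-category $\cC$ with a unitary symmetry $\sigma$, finite direct sums, subobjects and simple unit $\one$, such that every $\End(X)$ is a countable $\ell^\infty$-product of full matrix algebras and $\ot$ is normal in each variable. No duals are required.
\end{deft}

Every object is thus an orthogonal sum of simple objects $Z\in\Irr\cC$ with finite multiplicities $[X:Z]$, and $\ot$ distributes over such sums. We may assume that $\cC$ is small and strict. We write $X^n:=X^{\ot n}$, and $A\subseteq X$ if $A$ is a subobject of $X$. A \emph{tensor subcategory} is a full subcategory which contains $\one$ and is closed under $\ot$, finite sums and subobjects.

For a partition $\lambda$ of $n$, let $f_\lambda$ be the dimension of the corresponding irreducible representation of $S_n$, and let $p_\lambda\in\C S_n$ be a minimal projection of this type. Its range in $X^n$ is denoted by $S_\lambda X$, so that $X^n\cong\bigoplus_\lambda(S_\lambda X)^{\op f_\lambda}$. Let $W$ be a superspace of dimension $(p|q)$. By \cite{BR,Se}, we have $S_\lambda W\neq0$ if and only if $\lambda_{p+1}\leq q$, and then $S_\lambda W$ is an irreducible $\mathfrak{gl}(W)$-module. Since $\End_{S_n}(W^{\ot n})$ is the $n$th supersymmetric power of $\End(W)$, we also have
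\begin{equation}\label{eq:poly}
\dim S_\lambda W\leq(n+1)^{(p+q)^2}.
\end{equation}

\begin{deft}\label{def:energy}
An \emph{energy function} on $\cC$ assigns a real number $h(X)$ to each non-zero object, such that tensor products of non-zero objects are non-zero and
\[ h(X)=\min\{h(Z):[X:Z]\neq0\},\qquad h(X\ot Y)=h(X)+h(Y). \]
For morphisms $f,f'$ with source $A$, we write $f\equiv_Ef'$ if they agree on all simple $Z\subseteq A$ with $h(Z)\leq E$. We consider the following conditions.
\begin{itemize}
\item[(G)] For every $X$ there is $C$ with $\ell_h(X^n)\leq C^n$ for all $n\geq1$.
\item[(D)] If $Z\neq0$, $E\in\R$ and $t\in\End(X\ot Z)$ satisfy
\[ [t\ot1_Z,\,1_X\ot\sigma_{Z,Z}]\equiv_{E+2h(Z)}0, \]
then $t\equiv_{E+h(Z)}a\ot1_Z$ for some $a\in\End(X)$.
\end{itemize}
\end{deft}

\begin{deft}
A \emph{realization} $(F,H)$ of $\cC$ is a faithful normal tensor functor $F$ into Hilbert superspaces, together with even selfadjoint operators $H_X$ on $F(X)$. These are required to be bounded below, to have compact resolvent, to commute with the morphisms, and to satisfy $H_{X\ot Y}=H_X\ot1+1\ot H_Y$. We say that $(F,H)$ is \emph{of trace class} if all $e^{-H_X}$ are, and that it has \emph{lowest energy $h$} if $h(X)$ is the least eigenvalue of $H_X$. An \emph{isomorphism} of realizations is a unitary monoidal natural isomorphism which intertwines the Hamiltonians.
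\end{deft}

We write $V_X^E$ for the eigenspaces of $H_X$, and $V_X$ for their algebraic sum. The finite dimensional space $V_X^{\leq E}$ is defined in the obvious way. The lowest eigenspace is called the \emph{ground space}. By normality,
\begin{equation}\label{eq:isotypic}
V_X=\bigoplus_{Z\in\Irr\cC}\cC(Z,X)\ot V_Z.
\end{equation}
Hence, if the lowest energy is $h$, then $f\equiv_Ef'$ means that $F(f)$ and $F(f')$ agree on $V_A^{\leq E}$.

\begin{deft}\label{def:pair}
(i) A \emph{Hamiltonian pair} $(K,\g)$ consists of the following data.
\begin{itemize}
\item A graded complex Lie superalgebra $\g=\bigoplus_{\nu\in\R}(\g_0^\nu\op\g_1^\nu)$ with an antilinear involution satisfying $(\g_j^\nu)^*=\g_j^{-\nu}$ and $[x,y]^*=[y^*,x^*]$.
\item A topological group $K$ acting on $\g$ by graded $*$-automorphisms, with a central element $P$ and a central one-parameter subgroup $\gamma$, such that $P$ and $\gamma(t)$ act on $\g_j^\nu$ by $(-1)^j$ and $e^{it\nu}$.
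\item A one-parameter subgroup $\gamma_x$ of $K$ for each $x=-x^*\in\g_0^0$.
\end{itemize}

(ii) An object of $\Rep(K,\g)$ is a Hilbert superspace with a continuous unitary representation of $K$, in which $P$ acts as the parity operator and $\gamma(t)$ as $e^{itH}$ with $e^{-H}$ of trace class. It carries in addition a $K$-equivariant $*$-representation of $\g$ on the span $V$ of the eigenvectors of $H$, such that $\gamma_x(t)$ acts as $e^{tx}$. The morphisms are the bounded intertwiners.
\end{deft}

The real form $\fs$ spanned by the homogeneous $x$ with $x^*=-i^{|x|}x$ acts unitarily in the sense of \cite{NY}. The endomorphisms of an object form a von Neumann subalgebra of $\prod_E\End(V^E)$. Hence $\Rep(K,\g)$ is a tensor category, and the least eigenvalue of $H$ is an energy function on it.

\begin{exa}
(i) Suppose that $\sum_{\nu>0}e^{-\nu}\dim\g^\nu<\infty$. Consider a unitary module generated by a finite dimensional ground space. By the Poincar\'e--Birkhoff--Witt theorem, $e^{-H}$ is of trace class. After rescaling the grading, this covers the unitary lowest weight modules of Virasoro, Kac--Moody and superconformal algebras, and those of finite dimensional Lie superalgebras (cf.\ \cite[\S7]{NS}).

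(ii) A Lie supergroup $(G,\fs)$ defines the pair $(G\times\Z_2,\fs_\C)$, concentrated in degree $0$, with trivial $\gamma$. Its representations are the finite dimensional unitary representations of $(G,\fs)$. Examples are provided by the central extensions of $\Lambda_s(\R)\ot\mathfrak k$, $s\leq2$, with $\mathfrak k$ a compact simple Lie algebra, in \cite{NY}.
\end{exa}

A \emph{word} is an operator $kx_1\cdots x_r$ with $k\in K$ and homogeneous $x_i\in\g$. The words span an algebra.

\begin{lem}\label{lem:density}
Let $Z_1,\dots,Z_n$ be inequivalent simple objects of $\Rep(K,\g)$ and $E\in\R$. Then every element of $\bigoplus_i\End(V_{Z_i}^{\leq E})$ is the restriction of a linear combination of words.
\end{lem}

\begin{proof}
A subspace of $V_{Z_i}$ which is invariant under all words is graded by energy and parity. The orthogonal projection onto its closure is an intertwiner, so that $V_{Z_i}$ is a simple module. An endomorphism of this module has an eigenvector in the ground space, hence is scalar. A module map $f\colon V_{Z_i}\to V_{Z_j}$ preserves the energy and so has an adjoint. As $f^*f$ is scalar, $f$ is a multiple of a unitary equivalence. Now Jacobson's density theorem applies.
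\end{proof}

\section{Dimension functions}\label{sec:dim}

A \emph{dimension function} on $\cC$ is a function $d\colon\Irr\cC\to(0,\infty)$ such that $d(X):=\sum_Z[X:Z]d(Z)$ is finite for all $X$ and $d(X\ot Y)=d(X)d(Y)$. The goal of this section is Theorem~\ref{thm:dim}, which expresses $d$ as a partition function.

Fix $d$. Let $\tau$ be the faithful normal trace on $\End(X)$ which takes the value $d(Y)$ on a projection with range $Y$. Then
\[ \tau(ab)=\tau(ba)\quad\mbox{ and }\quad\tau(a\ot b)=\tau(a)\tau(b) \]
whenever these expressions are defined.

\subsection{Adjoining a reservoir}

Let $I$ be the set of pairs $i=(U,n)$ with $U$ a non-zero object and $n\in\N$. We call $i$ a \emph{site} of \emph{type} $U_i:=U$. For a finite set $J\subseteq I$ put
\[ U_J:=\bigotimes_{i\in J}U_i,\qquad\cC_J(X,Y):=\cC(X\ot U_J,Y\ot U_J), \]
where different orderings of $J$ are identified by the symmetry. For $J\subseteq J'$ we embed $\cC_J$ into $\cC_{J'}$ by $a\mapsto a\ot1$. Elements of $\cC_J$ are said to be \emph{supported in $J$}. The traces $d(U_J)^{-1}\tau$ define a faithful trace on the union $\cC_\infty$ of the $\cC_J$. We denote it again by $\tau$ and put $\|a\|_2:=\tau(a^*a)^{1/2}$.

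Let $\cM(X,X)$ be the von Neumann algebra generated by $\cC_\infty(X,X)$ in the GNS representation of $\tau$, and let $\cM(X,Y)$ be the corresponding corner of $\cM(X\op Y,X\op Y)$. Then $\cM$ is a $W^*$-category with a faithful normal trace. In this section, a \emph{limit} is the $\|\cdot\|_2$-limit of a norm bounded sequence. By Kaplansky's theorem, every morphism of $\cM$ is a limit of morphisms of $\cC_\infty$. Composition commutes with limits.

For objects $A,B$ and $a\in\cC_J(X,Y)$, we obtain an element $1_A\ot a\ot1_B$ of $\cC_J(A\ot X\ot B,A\ot Y\ot B)$ by letting $a$ act on $X$ and $U_J$. This operation is a $*$-functor which multiplies the trace by $d(A)d(B)$, so that it extends to $\cM$.

The group $\mathfrak S$ of finitary permutations of $I$ which preserve types acts on $\cM$. The action preserves $\tau$ and commutes with the above operations. We define
\[ \cP(X,Y):=\cM(X,Y)^{\mathfrak S}\supseteq\cC(X,Y). \]
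Let $\Pi$ be the orthogonal projection onto the invariants. As $\Pi a$ is the unique invariant element in the closed convex hull of the orbit of $a$, we have $\Pi a\in\cP$, $\|\Pi a\|\leq\|a\|$ and $\Pi(1_A\ot a)=1_A\ot\Pi a$.

If $a\in\cP$ and $a'\in\cC_\infty$, then applying an element of $\mathfrak S$ to $a'$ does not change $\|a-a'\|_2$. We can therefore move the support of an approximation of $a$ away from any given finite set. In particular, any two morphisms of $\cP$ are limits of morphisms with disjoint supports.

\begin{lem}\label{lem:P}
With the product $a\ot b:=(a\ot1)(1\ot b)$ and the symmetry $\sigma$, the $W^*$-category $\cP$ is symmetric monoidal. Moreover, $\tau(a\ot b)=\tau(a)\tau(b)$ and $\cP(\one,\one)=\C$.
\end{lem}

\begin{proof}
If $a,b\in\cC_\infty$ have disjoint supports, then $(a\ot1)(1\ot b)=(1\ot b)(a\ot1)$, and for endomorphisms the trace of this product is $\tau(a)\tau(b)$. Both identities pass to $\cP$ by taking limits. Associativity and the naturality of $\sigma$ follow from the definition of $1_A\ot a\ot1_B$. For $a\in\cP(\one,\one)$ we get $\tau(a^*a)=\tau(a^*\ot a)=|\tau(a)|^2$, so that $a$ is scalar.
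\end{proof}

\subsection{Partial traces}

Let $a\in\cC_J(X\ot U,Y\ot U)$ with $U\neq0$, and let $i\notin J$ be a site of type $U$. Regarding the factor $U$ as the site $i$ turns $a$ into an element $a^{(i)}$ of $\cC_{J\cup\{i\}}(X,Y)$. We put
\begin{equation}\label{eq:defE}
\E_U(a):=d(U)\,\Pi(a^{(i)}).
\end{equation}
This does not depend on $i$ or $J$. The map $\E_U$ is bounded for both norms, and hence extends to a map $\cM(X\ot U,Y\ot U)\to\cP(X,Y)$.

\begin{lem}\label{lem:E}
On morphisms of $\cP$, the maps $\E_U$ have the following properties:
\begin{itemize}
\item[\rm(i)] $\E_U((c\ot1)a(c'\ot1))=c\,\E_U(a)\,c'$ and $\E_U(a^*)=\E_U(a)^*$.
\item[\rm(ii)] $\E_U(1_A\ot a)=1_A\ot\E_U(a)$.
\item[\rm(iii)] $\E_U((1\ot f)a)=\E_{U'}(a(1\ot f))$ for $a\colon X\ot U\to Y\ot U'$ and $f\colon U'\to U$.
\item[\rm(iv)] $\E_{U\ot U'}=\E_U\E_{U'}$, $\E_\one=\id$ and $\tau\circ\E_U=\tau$.
\end{itemize}
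\end{lem}

\begin{proof}
Assertion (ii) follows from \eqref{eq:defE}. We claim that
\begin{equation}\label{eq:charE}
\tau(b\,\E_U(a))=\tau((b\ot1_U)a)\quad\mbox{ for }\quad b\in\cP(Y,X).
\end{equation}
We may assume that $a\in\cC_J$. As $b$ is invariant, the left side is $d(U)\tau(ba^{(i)})$. If $b'\in\cC_\infty$ is supported away from $i$, then $d(U)\tau(b'a^{(i)})=\tau((b'\ot1_U)a)$ by the normalization of $\tau$. Taking limits gives \eqref{eq:charE}.

Since $\tau$ is faithful, \eqref{eq:charE} characterizes $\E_U(a)$, and (i) and (iv) follow. For (iii) we use Lemma~\ref{lem:P}:
\[ \tau((b\ot1)(1\ot f)a)=\tau((1\ot f)(b\ot1)a)=\tau((b\ot1)a(1\ot f)).\qedhere \]
\end{proof}

From now on we adjoin to $\cP$ the ranges of all its projections. The maps $\tau$ and $\E_U$ restrict to these new objects, and Lemma~\ref{lem:E} remains valid.

\begin{lem}\label{lem:T}
The selfadjoint morphisms $T_X:=\E_X(\sigma_{X,X})$ satisfy $fT_X=T_Yf$ for all $f\in\cP(X,Y)$, and $T_{X\ot Y}=T_X\ot T_Y$.
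\end{lem}

\begin{proof}
By Lemma~\ref{lem:E}(i),(iii) and the naturality of $\sigma$,
\[ fT_X=\E_X(\sigma_{X,Y}(1\ot f))=\E_Y((1\ot f)\sigma_{X,Y})=\E_Y(\sigma_{Y,Y}(f\ot1))=T_Yf. \]
On $X\ot Y\ot X\ot Y$, the symmetry of $X\ot Y$ is the product $\sigma_{13}\sigma_{24}$ of two transpositions. By (i) and (ii), the map $\E_Y$ sends it to $(1\ot T_Y\ot1)\sigma_{13}$, and $\E_X$ sends this to $T_X\ot T_Y$.
\end{proof}

Let $\cF$ be the full subcategory of the objects of $\cP$ on which $T$ is invertible. It is closed under tensor products and subobjects. By Lemma~\ref{lem:T}, the sign $\kappa$ of $T$ is a $\Z_2$-grading of $\cF$ compatible with $\ot$. We change the sign of $\sigma$ on products of two odd objects and obtain a new unitary symmetry
\[ \sigma':=\tfrac12\,\sigma\,(1\ot1+\kappa\ot1+1\ot\kappa-\kappa\ot\kappa). \]
Since $\E_X(\sigma(b\ot c))=cT_Xb$, we have $\E_X(\sigma'_{X,X})=|T_X|$. Now put
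\[ \Tr_U(a):=\E_U\big(a(1\ot|T_U|^{-1})\big). \]
Lemmas~\ref{lem:E} and~\ref{lem:T} show that these maps have the properties (i)--(iii) and the first two properties in (iv), and that $\Tr_X(\sigma'_{X,X})=1_X$. The resulting scalar trace is $\tr(a)=\tau(a|T|^{-1})$, which is positive and faithful. Hence Proposition~\ref{pro:traced} from the appendix applies to $(\cF,\sigma')$. We conclude:
\begin{equation}\label{eq:F0}
\parbox{4.1in}{The morphism spaces of $\cF$ are finite dimensional. Up to unitary isomorphism, there is a unique tensor functor $F_0$ from $(\cF,\sigma')$ to finite dimensional Hilbert spaces which takes $\Tr_U$ to the usual partial trace.}
\end{equation}

For $X\in\cC$ and $\varepsilon>0$, the spectral subobject of $X$ on which $|T_X|\geq\varepsilon$ belongs to $\cF$. Thus the non-zero spectrum of $T_X$ consists of isolated eigenvalues $t$. We write $X_t\in\cF$ for the corresponding subobjects.

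\subsection{Partition functions}

\begin{Thm}\label{thm:dim}
Let $d$ be a dimension function on the tensor category $\cC$.
\begin{itemize}
\item[\rm(i)] Up to isomorphism, there is at most one realization $(F,H)$ satisfying $d(X)=\Tr e^{-H_X}$ for all $X$.
\item[\rm(ii)] Such a realization exists if, for every $X$, there are $s\in(0,1)$ and $C$ with
\[ \sum_Z[X^n:Z]\,d(Z)^s\leq C^n\quad\mbox{ for }\quad n\geq1. \]
\end{itemize}
\end{Thm}

\begin{proof}
(ii) \textbf{Step 1.} \emph{The kernel $N$ of $T_X$ is zero.} Put $c:=\tau(1_N)$. A permutation $\pi\neq1$ in $S_n$ is conjugate to one of the form $\pi'\sigma_{n-1,n}\pi''$ with $\pi',\pi''\in S_{n-1}$. On $N^n$, the map $\E_N$ sends the latter to $\pi'(1\ot T_N)\pi''=0$. So $\tau(\pi)=0$ on $N^n$, and $p_\lambda$ has trace $c^nf_\lambda/n!$ there. It follows that $d(S_\lambda X)\geq c^nf_\lambda/n!$. Since $x\mapsto x^s$ is subadditive and $\sum f_\lambda^2=n!$, we obtain
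\[ C^n\geq\sum_\lambda f_\lambda\,d(S_\lambda X)^s\geq\frac{c^{sn}}{n!^s}\sum_\lambda f_\lambda^{1+s}\geq c^{sn}\,n!^{(1-s)/2}. \]
Letting $n\to\infty$ gives $c=0$.

\textbf{Step 2.} By Step 1, every $X\in\cC$ is the sum of the $X_t$. Put
\[ F(X):=\bigoplus_{t\neq0}F_0(X_t). \]
We declare $F_0(X_t)$ to be even for $t>0$ and odd for $t<0$, and we let $H_X$ act on it by $-\log|t|$. By Lemma~\ref{lem:T}, a morphism $a\colon X\to Y$ restricts to morphisms $a_t\colon X_t\to Y_t$, and $(X\ot Y)_t$ is the finite sum of the $X_{t'}\ot Y_{t''}$ with $t't''=t$. Hence $F$ is a monoidal $*$-functor and $H$ is additive. By the definition of $\sigma'$, the functor $F$ takes $\sigma$ to the symmetry of Hilbert superspaces. Finally,
\[ \Tr(e^{-H_X}F(a))=\sum_t|t|\tr(a_t)=\tau(a)\quad\mbox{ for }\quad a\in\End(X). \]
This shows that $F$ is faithful and normal, and that $\Tr e^{-H_X}=d(X)$.

\smallskip
(i) Let $(F,H)$ be any realization with partition function $d$. By normality, $\tau(a)=\Tr(e^{-H}F(a))$ on $\cC$. Let $\omega_J$ be the state on $F(U_J)$ with density $e^{-H}/d(U_J)$, and define
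\[ \Phi(a):=(\id\ot\omega_J)(F(a))\quad\mbox{ for }\quad a\in\cC_J(X,Y). \]
These operators are even and do not depend on $J$. The map $\Phi$ extends $F$, is contractive, $*$-preserving and $\mathfrak S$-invariant, and satisfies $\Phi(1_A\ot a)=1\ot\Phi(a)$. If $a$ and $b$ have disjoint supports, then $\Phi(ab)=\Phi(a)\Phi(b)$. Indeed, in a homogeneous eigenbasis only the diagonal matrix elements of the two reservoirs contribute, and the sign of their exchange occurs twice.

By the Kadison--Schwarz inequality, the Hilbert--Schmidt norm of $\Phi(a)e^{-H/2}$ is at most $\|a\|_2$. Hence $\Phi$ extends to $\cM$, takes limits to strong limits, and satisfies $\Phi\Pi=\Phi$. Approximating with disjoint supports, we see that $\Phi$ is a tensor functor on $\cP$. From \eqref{eq:defE} we get
\[ \Phi(\E_U(a))=(\id\ot\Tr)\big(\Phi(a)(1\ot e^{-H_U})\big). \]
For $a=\sigma_{X,X}$ this yields $\Phi(T_X)=Pe^{-H_X}$.

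Thus the $\Phi(X_t)$ are the eigenspaces of $Pe^{-H_X}$. On $\cF$, the functor $\Phi$ has finite dimensional values, takes $\sigma'$ to the ordinary flip, and takes $\Tr_U$ to the usual partial trace. By \eqref{eq:F0}, it is unitarily isomorphic to $F_0$. Given two realizations, we thus obtain unitaries between the corresponding eigenspaces, compatible with morphisms and tensor products. Their direct sum over $t$ is the required isomorphism.
\end{proof}

\section{Energy functions}\label{sec:energy}

Throughout this section $h$ is an energy function on $\cC$. We begin with a bound for partition functions in terms of the fusion rules.

\begin{lem}\label{lem:growth}
Let $(F,H)$ be a realization, $A$ an object and $\delta\geq0$. Suppose that $H_Y\geq h(Y)-n\delta$ for all $n$ and all non-zero $Y\subseteq A^n$. Then
\[ \Tr e^{-H_A}\leq e^\delta\liminf_{n\to\infty}\ell_h(A^n)^{1/n}. \]
\end{lem}

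\begin{proof}
Let $W=V_A^{\leq E}$ and $w=\dim W$. As $S_\lambda W\subseteq F(S_\lambda A)$, the hypothesis and \eqref{eq:poly} give
\[ \Tr\big(e^{-H}|_{S_\lambda W}\big)\leq(n+1)^{w^2}e^{n\delta}\,\ell_h(S_\lambda A). \]
Multiplying by $f_\lambda$ and summing over $\lambda$, we obtain
\[ \big(\Tr e^{-H}|_W\big)^n\leq(n+1)^{w^2}e^{n\delta}\,\ell_h(A^n). \]
Now take $n$th roots, let $n\to\infty$, and then let $E\to\infty$.
\end{proof}

If $X\supseteq\one\op\one$, then the subobjects of the powers $X^k$, $k\geq1$, form a tensor subcategory $\cC_X$. These subcategories are directed, and their union is $\cC$.

\begin{lem}\label{lem:PF}
Let $X\supseteq\one\op\one$ and $\ell_h(X^k)\leq C^k$ for all $k\geq1$. For every $m\geq2$ there is a dimension function $d$ on $\cC_X$ with
\begin{equation}\label{eq:twosided}
e^{-(m+1)h(A)}\leq d(A)\leq(3C)^ke^{-mh(A)}\quad\mbox{ for }\quad0\neq A\subseteq X^k.
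\end{equation}
\end{lem}

\begin{proof}
We consider formal sums of simple objects of $\cC_X$ with coefficients in $[0,\infty]$. They are ordered coefficientwise and multiplied by the fusion rules. Nonnegative functions on $\Irr\cC_X$ are extended additively to such sums. Put $w(Z):=e^{-(m+1)h(Z)}$ and
\[ a_k:=\sum_Z[X^k:Z]\,e^{mh(Z)}Z,\qquad b:=\sum_{k\geq1}(3C)^{-k}a_k. \]
All summands of $Y\ot Z$ have energy at least $h(Y)+h(Z)$, and one of them has exactly this energy. Hence $a_ka_l\leq a_{k+l}$, and $w(YZ)\geq w(Y)w(Z)$ for simple $Y,Z$. Since $w(a_k)=\ell_h(X^k)\leq C^k$, we get $w(b^n)\leq2^{-n}$.

Let $\Sigma$ be the convex set of functions $\phi\colon\Irr\cC_X\to[0,\infty)$ with
\[ \phi(\one)=1,\qquad\phi(bZ)\leq\phi(Z),\qquad\phi(YZ)\geq w(Y)\phi(Z) \]
for all simple $Y,Z$. Every simple object occurs in $b$. Therefore $\sum_{n\geq0}w(b^nZ)$ is finite, and a multiple of this function of $Z$ belongs to $\Sigma$.

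The nonnegative functions with $\phi(b)\leq1$ form a compact set for pointwise convergence. On this set $\phi\mapsto\phi(A)$ is continuous for every $A\subseteq X^k$. Indeed, only finitely many summands of $A$ have energy at most $E$, and the others contribute at most $e^{-mE}\phi(a_k)\leq e^{-mE}(3C)^k$. Together with Fatou's lemma, this shows that $\Sigma$ is compact, and that for simple $Y$
\[ (M_Y\phi)(Z):=\phi(YZ)/\phi(Y) \]
defines a continuous map $M_Y\colon\Sigma\to\Sigma$.

Choose a minimal non-empty compact convex set $\Sigma'\subseteq\Sigma$ which is invariant under all $M_Y$. By the Schauder--Tychonoff theorem, a given $M_Y$ has a fixed point $\psi\in\Sigma'$. The set of $\phi\in\Sigma'$ with $\phi(YZ)=\psi(Y)\phi(Z)$ for all $Z$ is non-empty, compact and convex. It is invariant because the fusion rules are commutative, so it equals $\Sigma'$. Hence every $d\in\Sigma'$ is multiplicative. The inequalities $d\geq w$ and $d(a_k)\leq(3C)^k$ give \eqref{eq:twosided}.
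\end{proof}

\begin{lem}\label{lem:limit}
Assume $\ell_h(A)<\infty$ for all $A$. Let $(F_i,H_i)$ be a net of realizations of tensor subcategories which eventually contain any given object. Suppose that, for each $A\neq0$, the numbers $\Tr e^{-H_{i,A}}$ are eventually bounded and the least eigenvalue of $H_{i,A}$ tends to $h(A)$. Then $\cC$ has a trace class realization with lowest energy $h$.
\end{lem}

\begin{proof}
Fix an ultrafilter containing the tails of the net. In the Hilbert space ultraproduct of the $F_i(A)$, let $V_A$ consist of the classes of bounded families $(\xi_i)$ whose energies have a common upper bound. Let $F(A)$ be its closure. Parity, morphisms and Hamiltonians act on $V_A$ componentwise.

Choose homogeneous orthonormal eigenbases of the $F_i(A)$, ordered by increasing energy. The number of eigenvalues below a given bound is bounded in $i$. So the classes of the $j$th basis vectors, for those $j$ for which the $j$th eigenvalue has a finite limit, form an orthonormal eigenbasis of $V_A$. Thus $H_A$ has least eigenvalue $h(A)$, and $e^{-H_A}$ is of trace class by Fatou's lemma.

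The $H_{i,A}$ and $H_{i,B}$ are uniformly bounded below. A family of bounded energy in $F_i(A)\ot F_i(B)$ therefore involves only a bounded number of products of basis vectors, all of bounded energy. Hence $V_{A\ot B}=V_A\ot V_B$, and $F$ is a tensor functor. It is faithful because it does not vanish on any simple object. Finally, $A$ has only finitely many summands of energy at most $E$, and on their complement the spectrum of $H$ lies above $E$. This shows that $F$ is normal.
\end{proof}

\begin{Thm}\label{thm:fiber}
A tensor category $\cC$ with an energy function $h$ has a trace class realization with lowest energy $h$ if and only if it satisfies {\rm(G)}. The realization is unique up to isomorphism, and
\begin{equation}\label{eq:partition}
\Tr e^{-\beta H_X}=\lim_{n\to\infty}\ell_{\beta h}(X^n)^{1/n}\quad\mbox{ for }\quad\beta\geq1.
\end{equation}
\end{Thm}

\begin{proof}
\textbf{Step 1.} \emph{Necessity and uniqueness.} For a realization as in the statement, we have $\ell_h(X^n)\leq(\Tr e^{-H_X})^n$. This gives (G). Combined with Lemma~\ref{lem:growth} for $\delta=0$, it gives \eqref{eq:partition} for $\beta=1$. The general case follows by considering $(F,\beta H)$. So the dimension function $X\mapsto\Tr e^{-H_X}$ is determined by $(\cC,h)$, and uniqueness follows from Theorem~\ref{thm:dim}(i).

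\textbf{Step 2.} \emph{Existence on $\cC_X$.} Assume (G), and take $X$, $C$, $m$ and $d$ as in Lemma~\ref{lem:PF}. Let $0\neq A\subseteq X^k$. By \eqref{eq:twosided},
\[ \sum_Z[A^n:Z]\,d(Z)^{1/m}\leq(3C)^{kn/m}\,\ell_h(A^n)\leq(3C^2)^{kn}. \]
Theorem~\ref{thm:dim}(ii) thus provides a realization of $\cC_X$ with partition function $d$. We write its Hamiltonian as $mH_m$. Let $\mu_m(A)$ be the least eigenvalue of $H_{m,A}$. From $e^{-m\mu_m(A)}\leq d(A)$ and \eqref{eq:twosided} we get
\begin{equation}\label{eq:lower}
\mu_m(A)\geq h(A)-\frac km\log(3C).
\end{equation}
Applying this to the subobjects of $A^n\subseteq X^{kn}$, we infer from Lemma~\ref{lem:growth} that $\Tr e^{-H_{m,A}}\leq(3C^2)^k$. Consequently
\[ e^{-(m+1)h(A)}\leq d(A)=\Tr e^{-mH_{m,A}}\leq e^{-(m-1)\mu_m(A)}(3C^2)^k. \]
Together with \eqref{eq:lower}, this shows that $\mu_m(A)\to h(A)$ as $m\to\infty$. By Lemma~\ref{lem:limit}, $\cC_X$ has a trace class realization with lowest energy $h$.

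\textbf{Step 3.} \emph{Existence on $\cC$.} By \eqref{eq:partition}, the partition function of an object $A\in\cC_X$ does not depend on $X$. So Lemma~\ref{lem:limit} applies to the net of realizations obtained in Step 2.
\end{proof}

\section{Reconstruction of the Lie superalgebra}\label{sec:lie}

In this section $(F,H)$ is a trace class realization of $\cC$ with lowest energy $h$. We identify morphisms with their images under $F$.

Let $K$ be the group of even unitary monoidal natural automorphisms of $F$ which commute with $H$. It is a closed subgroup of $\prod_{X,E}\mathrm U(V_X^E)$, hence compact. Let $\g_j^\nu$ be the space of families of linear maps $x_X\colon V_X\to V_X$ of parity $j$ which commute with the morphisms and satisfy
\[ [H,x]=\nu x,\qquad x_{X\ot Y}=x_X\ot1+P^j\ot x_Y. \]
With the supercommutator, the adjoint, the parity $P$ and $\gamma(t)=e^{itH}$, we obtain a Hamiltonian pair $(K,\g)$. We call it the \emph{canonical pair}. The functor $F$ lifts to a tensor functor $\cC\to\Rep(K,\g)$, and we have to decide when this functor is full.

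\subsection{The universal matrix}

Let $R$ be a supercommutative $\C$-algebra. An \emph{$R$-point} is a family of block matrices
\[ g_X\in\prod_{E,E'}\big(R\ot\Hom(V_X^E,V_X^{E'})\big)_0 \]
which commutes with the morphisms and satisfies $g_\one=1$ and $g_{X\ot Y}=g_X\ot g_Y$. Here tensor products follow the sign rule. Each block of these equations is a finite sum. Examples are the elements of $K$ and the families $1+\epsilon x$, where $x\in\g$ is homogeneous and $\epsilon$ is a variable of the same parity with $\epsilon^2=0$.

Let $V_X^\vee$ be the graded dual of $V_X$, and let $\cO$ be the quotient of $\bigoplus_XV_X^\vee\ot V_X$ by the relations $\phi a\ot\xi=\phi\ot a\xi$ for all morphisms $a$. As in Tannakian theory, the tensor structure of $F$ makes $\cO$ a supercommutative algebra. It carries a tautological point $\bg$, and every $R$-point is the image of $\bg$ under a unique homomorphism $\cO\to R$. By \eqref{eq:isotypic}, we have $\cO=\bigoplus_{Z\in\Irr\cC}V_Z^\vee\ot V_Z$. In other words, the entries of the matrices $\bg_Z$, $Z\in\Irr\cC$, form a basis of $\cO$.

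We write $g_X^{\leq E}$ for the compression of $g_X$ to $V_X^{\leq E}$.

\begin{lem}\label{lem:commutant}
An even operator on $V_X^{\leq E}$ which commutes with $\bg_X^{\leq E}$ is the restriction of a morphism.
\end{lem}

\begin{proof}
With respect to \eqref{eq:isotypic} we have $\bg_X=\bigoplus_Z1\ot\bg_Z$. Since the entries of the $\bg_Z$ are linearly independent, the operator commutes with $\bigoplus_Z1\ot\End(V_Z^{\leq E})$. Hence it lies in $\bigoplus_Z\End(\cC(Z,X))\ot1$.
\end{proof}

Let $\Delta_{X,E}\in\cO_0$ be the product of the determinants of the even-even and odd-odd blocks of $\bg_X^{\leq E}$. Let $\cO'$ be the localization of $\cO$ at all these elements. The points which factor through $\cO'$ are those for which all $g_X^{\leq E}$ are invertible. We call them \emph{regular}.

\begin{lem}[Gau\ss{} decomposition]\label{lem:gauss}
A regular $R$-point has a unique factorization
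\[ g=e^{\xi^+}\,l\,e^{\xi^0}\,e^{\xi^-}, \]
where $\xi^+$ strictly raises the energy, $\xi^-$ strictly lowers it, $\xi^0$ commutes with $H$ and anticommutes with $P$, and $l$ is invertible and commutes with $H$ and $P$. Here $l$ is an $R$-point. Applying a linear functional on $R$ to a homogeneous component of $\xi^+$, $\xi^0$ or $\xi^-$ yields an element of $\g$.
\end{lem}

\begin{proof}
Fix $X$. Block Gau\ss{} elimination gives a unique factorization $g_X=g^+g^0g^-$, where $g^0$ is invertible and block diagonal, and $g^\pm-1$ strictly raise and lower the energy, respectively. Only finitely many eigenvalues lie below any bound. So each block of this product and of $\xi^\pm:=\log g^\pm$ is a finite sum.

Let $\theta$ be conjugation by $P$. On each $V_X^E$, the matrix $n:=\theta(g^0)^{-1}g^0$ is congruent to $1$ modulo the nilpotent ideal generated by the odd entries of $g^0$, and $\theta(n)=n^{-1}$. Hence $\xi^0:=\frac12\log n$ anticommutes with $P$, and $l:=g^0e^{-\xi^0}$ commutes with $P$. Conversely, any factorization of the required form satisfies $n=e^{2\xi^0}$. This proves existence and uniqueness for $g_X$.

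By uniqueness, the factors are compatible with direct sums and commute with unitary morphisms. As $\End(X\op Y)$ is spanned by unitaries, they commute with all morphisms. Likewise, the tensor product of the factorizations of $g_X$ and $g_Y$ is the factorization of $g_{X\ot Y}$. Thus $l_{X\ot Y}=l_X\ot l_Y$, and $\xi_{X\ot Y}=\xi_X\ot1+1\ot\xi_Y$ for $\xi=\xi^+,\xi^0,\xi^-$. The last assertion follows.
\end{proof}

The invertible points which commute with $H$ and $P$ form an affine group scheme $L$ over $\C$. The factor $l$ is an $R_0$-point of $L$. For $W=V_X^{\leq E}$, let $L_W$ be the image of $L$ in $\GL(W)$.

\begin{lem}\label{lem:levi}
The group $L_W$ is reduced, the image of $K$ is Zariski dense in it, and the image of $\g_0^0$ is its Lie algebra.
\end{lem}

\begin{proof}
By Cartier's theorem, $L_W$ is reduced. The equations defining $L$ are stable under taking adjoints, so that $L_W$ is a selfadjoint algebraic group. It therefore has a polar decomposition, and $K_W:=L_W\cap\mathrm U(W)$ is Zariski dense in it. Now $L$ is the projective limit of the $L_W$. The transition maps are surjective and are given by restriction to reducing subspaces. They preserve polar decompositions, hence are surjective on the groups $K_W$, and they are surjective on Lie algebras. We have $K=\varprojlim K_W$ and $\g_0^0=\varprojlim\Lie L_W$. These limits map onto each of their terms, by compactness and by linear compactness, respectively.
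\end{proof}

\begin{Pro}\label{pro:local}
Let $u$ be an even operator on $V_X$ which commutes with $\g$, and let $E\in\R$. Then $s\,[u,\bg_X^{\leq E}]=0$ for some $s\in\cO_0$ which does not vanish at the point $1$. If $u$ also commutes with $K$, then $s$ can be taken to be a product of elements $\Delta_{Y,E'}$.
\end{Pro}

\begin{proof}
Note that $u$ commutes with $H\in\g_0^0$. We apply Lemma~\ref{lem:gauss} to $\bg$ over $\cO'$. The matrix $\bg_X^{\leq E}$ is the product of the compressions of the four factors to $W=V_X^{\leq E}$, and $u$ commutes with $\xi^+$, $\xi^0$ and $\xi^-$. If $u$ commutes with $K$, then it commutes with $l|_W$ by Lemma~\ref{lem:levi}. So $[u,\bg_X^{\leq E}]$ vanishes over $\cO'$, which is the second assertion.

In general, $u$ commutes with the identity component of $L_W$. Let $\chi\in\C[L_W]$ be the characteristic function of this component. Then $\chi(l)[u,\bg_X^{\leq E}]$ vanishes over $\cO'$, and $\chi(l)$ takes the value $1$ at the point $1$. It remains to clear denominators.
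\end{proof}

\subsection{The duality theorem}

The next lemma allows us to replace multiplication by determinants with tensor products.

\begin{lem}\label{lem:schur}
Let $s$ be a product of elements $\Delta_{Y,E}$. Then there is an object $Z\neq0$ such that all entries of the compression of $\bg_Z$ to the ground space lie in the radical of the ideal $s\cO$.
\end{lem}

\begin{proof}
The ground space of a tensor product is the tensor product of the ground spaces. So we may assume that $s=\Delta_{Y,E}$ and that $U:=V_Y^{\leq E}$ is non-zero, of dimension $(p|q)$. Let $\lambda$ consist of $p$ rows of length $q+1$ and one row of length $q$. Then $S_\lambda U\neq0$, whereas $S_\lambda$ vanishes on all proper graded subspaces of $U$. We put $Z:=S_\lambda Y$.

We claim that the ground space of $Z$ lies in $S_\lambda U$. It lies in $S_\lambda U'$ for some $U'=V_Y^{\leq E'}=U\op U''$, where all energies in $U''$ exceed $E$. We grade the irreducible $\mathfrak{gl}(U')$-module $S_\lambda U'$ by the number of tensor factors from $U''$. The ground space is a graded subspace. It is annihilated by $\Hom(U'',U)$, because this subalgebra strictly lowers the energy. By the Poincar\'e--Birkhoff--Witt theorem, a homogeneous ground vector of degree $j$ therefore generates a submodule concentrated in degrees $\geq j$. This submodule contains $S_\lambda U\neq0$, so that $j=0$, as claimed.

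The compression of $\bg_Z$ to $S_\lambda U$ is $S_\lambda(\bg_Y^{\leq E})$. Let $\mathfrak p$ be a prime ideal containing $s$. It contains all odd elements. Over its residue field, $\bg_Y^{\leq E}$ is a singular operator preserving parity, and so $S_\lambda(\bg_Y^{\leq E})$ vanishes. Hence the entries in question lie in every such $\mathfrak p$.
\end{proof}

\begin{Thm}\label{thm:duality}
For a tensor category $\cC$ with an energy function $h$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $(\cC,h)$ satisfies {\rm(G)} and {\rm(D)}.
\item[\rm(b)] There are a Hamiltonian pair $(K,\g)$ and a fully faithful tensor functor $\cC\to\Rep(K,\g)$ which takes $h$ to the lowest energy.
\end{itemize}
In {\rm(b)} one can take the canonical pair of the realization from Theorem~{\rm\ref{thm:fiber}}. In particular, $K$ can be chosen compact.
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b): Let $(K,\g)$ be the canonical pair of the realization from Theorem~\ref{thm:fiber}. By passing to direct sums, it suffices to show that every bounded operator $u$ on $F(X)$ which intertwines $(K,\g)$ is a morphism of $\cC$. Fix $E\geq h(X)$.

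\textbf{Step 1.} \emph{There are $Z\neq0$ and $t\in\End(X\ot Z)$ with $t=u\ot1$ on $V_{X\ot Z}^{\leq E+h(Z)}$.} By Proposition~\ref{pro:local}, a product $s$ of determinants annihilates $[u,\bg_X^{\leq E}]$. Choose an object $Z_1$ for $s$ as in Lemma~\ref{lem:schur}. Let $\mathfrak a$ be the ideal generated by the finitely many entries of $\bg_{Z_1}$ between ground vectors. Then $\mathfrak a^r\subseteq s\cO$ for some $r$.

Put $Z:=Z_1^n$. The space $V_{X\ot Z}^{\leq E+h(Z)}$ has a basis of product vectors $\xi\ot\zeta_1\ot\dots\ot\zeta_n$ with eigenvectors $\xi\in V_X^{\leq E}$ and $\zeta_i\in V_{Z_1}$. The least eigenvalue of $H_{Z_1}$ is isolated. Hence at most $M$ of the $\zeta_i$ lie outside the ground space, where $M$ does not depend on $n$. Up to sign, each entry of
\[ \big[u\ot1,\ \bg_{X\ot Z}^{\leq E+h(Z)}\big] \]
is therefore the product of an entry of $[u,\bg_X^{\leq E}]$ with an element of $\mathfrak a^{n-2M}$. For $n\geq r+2M$ this commutator vanishes, and Lemma~\ref{lem:commutant} provides $t$.

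\textbf{Step 2.} The subspace of $V_{X\ot Z\ot Z}$ of energy at most $E+2h(Z)$ is invariant under $1\ot\sigma_{Z,Z}$, and $t\ot1$ acts on it as $u\ot1\ot1$. So (D) yields $a\in\End(X)$ with $a\ot1=u\ot1$ on $V_{X\ot Z}^{\leq E+h(Z)}$. Inserting a ground vector of $Z$, we find $a=u$ on $V_X^{\leq E}$. As $E$ is arbitrary, $u$ acts on each summand in \eqref{eq:isotypic} through the first tensor factor. Being bounded, it is a morphism.

\smallskip
(b) $\Rightarrow$ (a): Condition (G) follows from Theorem~\ref{thm:fiber}. Let $t$ satisfy the hypothesis of (D). Choose a homogeneous unit vector $z$ in the ground space $W$ of $Z$, and let $u:=(1\ot z^*)\,t\,(1\ot z)$. This is an even operator on $F(X)$ which commutes with $H$.

For a homogeneous vector $\xi\ot\zeta$ of energy at most $E+h(Z)$, the hypothesis says that $t\ot1$ and $(1\ot\sigma)(t\ot1)(1\ot\sigma)$ agree on $\xi\ot\zeta\ot z$. We take the component along $z$ in the third factor. The two signs cancel, and we obtain
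\begin{equation}\label{eq:tu}
t=u\ot1\quad\mbox{ on }\quad V_{X\ot Z}^{\leq E+h(Z)}.
\end{equation}
As $t$ commutes with all words, $u\ot1$ commutes with their compressions to this space, and hence with their compressions to the subspace $V_X^{\leq E}\ot W$.

We show by induction on $r$ that $u$ commutes with the compression to $V_X^{\leq E}$ of every word $y=kx_1\cdots x_r$. On $X\ot Z$, this word acts as $y_X\ot k_Z$ plus terms $y'_X\ot y''$ in which $y'$ is a shorter word. Here we use that $P\in K$. By induction, the latter terms do not contribute to the commutator. Since $k_Z$ is invertible on $W$, the claim follows.

By Lemma~\ref{lem:density} and \eqref{eq:isotypic}, $u$ now agrees on $V_X^{\leq E}$ with an intertwiner $a$. By fullness $a$ is a morphism of $\cC$, and \eqref{eq:tu} gives $t\equiv_{E+h(Z)}a\ot1$.
\end{proof}

\begin{exa}
Neither condition can be omitted.

(i) The category of Schur functors, with $\End(X^n)=\C S_n$ and $h=0$, violates (G), because $\sum_\lambda f_\lambda\geq\sqrt{n!}$.

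(ii) Let $X=\ell^2(\N)$ with $He_j=je_j$, and let $p$ be the projection onto the span of the $e_i\ot e_j$ with $i<j$. The flips and $p$ generate a tensor category in which $X$ is simple and (G) holds. For $x\in\g$, the operator $x\ot1+1\ot x$ commutes with the projection $1-p-\sigma p\sigma$ onto the span of the $e_j\ot e_j$. So $\g$, like $K$, acts diagonally on $X$. Thus $X$ is reducible for the canonical pair, and (D) fails.
\end{exa}

\subsection{Uniqueness of the pair}

By Theorem~\ref{thm:fiber}, all functors as in Theorem~\ref{thm:duality}(b) define the same realization up to isomorphism. It remains to compare their pairs with the canonical one.

\begin{Thm}\label{thm:unique}
Let $\cC$ be a tensor subcategory of $\Rep(K',\g')$, and let $(K,\g)$ be the canonical pair of the forgetful realization. Then:
\begin{itemize}
\item[\rm(i)] The image of $K'$ is dense in $K$.
\item[\rm(ii)] If $(\nu,j)\neq(0,0)$, then every $x\in\g_j^\nu$ agrees on each $V_X^{\leq E}$ with an element of $(\g')_j^\nu$. In particular, if $(\g')_j^\nu$ is finite dimensional, then it maps onto $\g_j^\nu$.
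\end{itemize}
\end{Thm}

The remaining component $\g_0^0$ is the complexified Lie algebra of $K$.

\begin{proof}
\textbf{Step 1.} Consider the \emph{test points}
\[ g=k(1+\epsilon_1x_1)\cdots(1+\epsilon_rx_r), \]
where $k\in K'$ and the $x_i\in\g'$ are homogeneous. They are defined over the supercommutative algebra $R$ generated by variables $\epsilon_i$ of parity $|x_i|$ with $\epsilon_i^2=0$. They are regular, since $g\equiv k$ modulo the nilpotent ideal $\fm=(\epsilon_1,\dots,\epsilon_r)$. The coefficient of $\epsilon_1\cdots\epsilon_r$ in $g$ is $\pm kx_1\cdots x_r$. The entries of the $\bg_Z$ form a basis of $\cO$, so Lemma~\ref{lem:density} shows that an element of $\cO$ which vanishes at all test points is zero. The same then holds for $\cO'$.

\textbf{Step 2.} The nilpotent Lie algebra $(\fm\ot\g')_0$ is the direct sum of its intersections with the four subspaces
\[ \fm\ot(\g')^{>0},\quad\fm\ot(\g')_0^0,\quad\fm\ot(\g')_1^0,\quad\fm\ot(\g')^{<0}. \]
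By the Campbell--Hausdorff formula and induction on the powers of $\fm$, we can write $k^{-1}g=e^{\eta^+}e^\eta e^{\eta^0}e^{\eta^-}$ with exponents in these subspaces. Hence the factors of $g$ in Lemma~\ref{lem:gauss} are given by
\[ \xi^+=\Ad(k)\eta^+,\qquad l=ke^\eta,\qquad\xi^0=\eta^0,\qquad\xi^-=\eta^-. \]
So $\xi^++\xi^0+\xi^-$ lies in $R\ot\g'$. Moreover, for $W=V_X^{\leq E}$, the matrix $l|_W$ is a point of the Zariski closure of $K'|_W$. This is because $(\g')_0^0$ is spanned by generators of one-parameter subgroups of $K'$.

\textbf{Step 3.} Now let $l$ and $\xi^+,\xi^0,\xi^-$ belong to the universal point over $\cO'$. If a polynomial $f$ vanishes on $K'|_W$, then $f(l|_W)=0$ by Steps 1 and 2. Specializing to $k\in K$, we see that $k|_W$ is a unitary element of the Zariski closure of $K'|_W$. The compact group $\overline{K'|_W}$ consists of all such elements. This proves (i).

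Similarly, let $\phi$ be a linear functional on the maps $W\to V_X$ of degree $\nu$ and parity $j$ which vanishes on the restrictions of $(\g')_j^\nu$. We extend it by zero to the other degrees and parities. Then $\phi(\xi^++\xi^0+\xi^-)=0$ in $\cO'$. For $x\in\g_j^\nu$, specializing to $1+\epsilon x$ gives $\phi(x)=0$. This proves the first part of (ii). For the second part, choose $W$ so large that the image of $(\g')_j^\nu$ in $\g$ restricts injectively to $W$. The element which agrees with $x$ on $W$ then agrees with it on all larger spaces.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Compact Lie supergroups}

We first take $h=0$. Then $\ell_h$ is the ordinary length $\ell$.

\begin{Thm}\label{thm:compact}
Let $\cC$ be a tensor category generated by one object $X$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] Tensor products of non-zero objects are non-zero, and $\ell(X^n)\leq C^n$ for some $C$. Moreover, if $Z\neq0$, $t\in\End(Y\ot Z)$ and $t\ot1_Z$ commutes with $1_Y\ot\sigma_{Z,Z}$, then $t\in\End(Y)\ot1_Z$.
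\item[\rm(b)] $\cC$ is equivalent to the tensor category generated by a finite dimensional unitary representation of a Lie supergroup $(G,\fs)$ with $G$ compact.
\end{itemize}
If the representation is faithful and $G$ contains an element acting as the parity operator, then $(G,\fs)$ is determined by $\cC$ up to isomorphism.
\end{Thm}

\begin{proof}
Every object is contained in a power of $\one\op\one\op X$, and the lengths of these powers grow at most exponentially if those of $X$ do. So (a) says that $h=0$ is an energy function satisfying (G) and (D). Hence (b) implies (a) by Theorem~\ref{thm:duality}.

Assume (a). The realization from Theorem~\ref{thm:fiber} has $H\geq0$, and \eqref{eq:partition} gives $\Tr e^{-H}=\Tr e^{-2H}$. So $H=0$, and all $F(Y)$ are finite dimensional. The canonical pair acts faithfully on $F(X)$. Thus $K$ is a compact Lie group, and the real form $\fs$ of $\g$ is finite dimensional with $\fs_0=\Lie K$. By Theorem~\ref{thm:duality}, the Lie supergroup $(K,\fs)$ satisfies (b). The last assertion follows from Theorems~\ref{thm:fiber} and~\ref{thm:unique}.
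\end{proof}

In particular, the structure theory of \cite{AN} applies to the symmetries of every category satisfying (a).

\subsection{Connected groups}

Let $G$ be a connected topological group with a continuous one-parameter subgroup $\gamma$. Let $\cC$ be the tensor category of all continuous unitary representations $\pi$ for which $\pi(\gamma(t))=e^{itH}$ with $e^{-H}$ of trace class. Its forgetful realization is purely even, so that the canonical $\g$ is a graded Lie algebra. It acts on the spaces $V_X$ by a $*$-representation, compatibly with tensor products. We do not claim that its elements exponentiate.

\begin{Thm}\label{thm:groups}
A bounded operator between two objects of $\cC$ intertwines $G$ if and only if it preserves the spaces $V_X$ and intertwines $\g$. In particular, irreducible representations remain irreducible under $\g$, and inequivalent ones remain inequivalent.
\end{Thm}

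\begin{proof}
Intertwiners of $G$ commute with $\g$ by definition. Conversely, let $u$ be a bounded operator on the space of $\pi$ which commutes with $\g$. Let $Q$ be the projection onto $V^{\leq E}$. The elements of $G$ are $\C$-points, and the elements of $\cO$ define continuous functions on $G$. By Proposition~\ref{pro:local},
\begin{equation}\label{eq:germ}
Q\,[u,\pi(g)]\,Q=0\quad\mbox{ for all $g$ in an identity neighborhood.}
\end{equation}

\textbf{Step 1.} \emph{The operator $u$ commutes with the normal subgroup $N$ generated by $\gamma(\R)$.} We use an argument of Reeh--Schlieder type. Let $f(g)$ be a matrix element of $Q[u,\pi(g)]Q$, and let $\Omega$ be the interior of the zero set of $f$. For $g\in\Omega$ and $y\in G$, the function $t\mapsto f(gy\gamma(t)y^{-1})$ vanishes near $0$. As $H$ is bounded below, it is the continuous boundary value of a holomorphic function on the upper half plane. So it vanishes identically, and $\Omega\,y\gamma(t)y^{-1}\subseteq\Omega$. Since $1\in\Omega$, we get $N\subseteq\Omega$. As $E$ is arbitrary, the claim follows.

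\textbf{Step 2.} The commutant $B$ of $\pi(N)$ commutes with $H$, hence is a product of matrix algebras. It is normalized by $G$. The minimal central projections $z$ of $B$ form a discrete set in the strong topology, so that the connected group $G$ fixes each of them.

Given $z$, choose $E$ with $zQ\neq0$, and put $b(g):=\pi(g)^{-1}u\pi(g)-u\in B$. By \eqref{eq:germ}, we have $Q\pi(g)Q\,b(g)Q=0$ near $1$. As $Q\pi(g)Q$ is invertible on $V^{\leq E}$ for $g$ near $1$, this gives $b(g)Q=0$. Since $zB$ is simple, it follows that $zb(g)=0$. Thus $zu$ commutes with an identity neighborhood, hence with $G$. Summing over $z$ completes the proof.
\end{proof}

\appendix
\section{Traced categories}\label{sec:app}

Here we state the form of the Doplicher--Roberts theorem that we use and deduce from it the proposition needed in Section~\ref{sec:dim}.

\begin{Thm}[\cite{DR}; see also {\cite[Appendix~B]{HM}}]\label{thm:DR}
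Let $\mathcal R$ be a tensor category with finite dimensional morphism spaces in which every object has a dual. Suppose that the categorical dimension, defined by means of the symmetry, is positive on non-zero objects. Then there is a tensor functor from $\mathcal R$ to finite dimensional Hilbert spaces, and any two such functors are unitarily monoidally isomorphic.
\end{Thm}

A \emph{trace} on a symmetric monoidal category $\cF$, in the sense of Joyal, Street and Verity \cite{JSV}, is a family of maps
\[ \Tr_U\colon\cF(X\ot U,Y\ot U)\to\cF(X,Y). \]
They are required to be natural in $X$ and $Y$, to satisfy the identities (ii) and (iii) of Lemma~\ref{lem:E}, and to obey $\Tr_{U\ot U'}=\Tr_U\Tr_{U'}$, $\Tr_\one=\id$ and $\Tr_X(\sigma_{X,X})=1_X$. For $X=Y=\one$ we write $\tr$.

By \cite{JSV}, a traced category embeds fully faithfully in a rigid symmetric monoidal category $\Int\cF$ whose canonical trace extends $\Tr$. The objects of $\Int\cF$ are pairs $(A,B)$, which stand for $A\ot B^\vee$, and
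\[ \Int\cF\big((A,B),(C,D)\big)=\cF(A\ot D,C\ot B). \]
The composite of $f\colon(A,B)\to(C,D)$ with a morphism $g$ starting at $(C,D)$ is obtained by joining the output $C$ of $f$ to the input $C$ of $g$, and the output $D$ of $g$ to the input $D$ of $f$. Every trace preserving symmetric monoidal functor from $\cF$ to a rigid category extends to $\Int\cF$.

\begin{Pro}\label{pro:traced}
Let $\cF$ be an essentially small symmetric monoidal $W^*$-category with unitary symmetry, subobjects and $\End(\one)=\C$. Suppose that $\cF$ has a linear trace with $\Tr_U(a^*)=\Tr_U(a)^*$ and $\tr(a^*a)>0$ for $a\neq0$. Then the morphism spaces of $\cF$ are finite dimensional. There is a trace preserving tensor functor from $\cF$ to finite dimensional Hilbert spaces, and any two such functors are unitarily monoidally isomorphic.
\end{Pro}

\begin{proof}
Let $m:=\tr(1_X)$. A permutation with $c$ cycles has trace $m^c$ on $X^k$. So the antisymmetrizer has trace $\binom mk$, and this number is nonnegative for all $k$. Hence $m$ is a nonnegative integer. Applying this to subobjects, we see that every non-zero projection has trace at least $1$. The von Neumann algebras $\End(X)$ are therefore finite dimensional, and so are all morphism spaces.

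If $f\in\cF(A\ot D,C\ot B)$ is a morphism $(A,B)\to(C,D)$, then $f^*$ is a morphism $(C,D)\to(A,B)$. Taking adjoints reverses all strings of a diagram and commutes with $\Tr$. We thus obtain an involution on $\Int\cF$ which reverses composition and preserves tensor products, and for which the symmetry is unitary. In the categorical trace of the composite $f^*\circ f$ in $\Int\cF$, each of the four legs of $f$ is joined to the corresponding leg of $f^*$. This trace therefore equals $\tr(f^*f)$, computed in $\cF$, and it is positive for $f\neq0$.

After adjoining finite direct sums, all endomorphism algebras of $\Int\cF$ are thus finite dimensional $*$-algebras with a faithful positive trace, hence $C^*$-algebras. Adjoining also ranges of projections, we obtain a category $\mathcal R$ as in Theorem~\ref{thm:DR}. A tensor functor on $\mathcal R$ preserves canonical traces, so that its restriction to $\cF$ has the required properties. Conversely, a trace preserving tensor functor $F_0$ on $\cF$ extends to $\mathcal R$ by $(A,B)\mapsto F_0(A)\ot\overline{F_0(B)}$. The extension is given on morphisms by
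\[ \langle\hat f(a\ot\bar b),c\ot\bar d\rangle=\langle F_0(f)(a\ot d),c\ot b\rangle, \]
so it preserves adjoints. Uniqueness now follows from Theorem~\ref{thm:DR}.
\end{proof}

\end{document}
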